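\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\Om}{\Omega}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theoremintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{restateone}{Theorem \ref{growth}}
\newtheorem*{restatetwo}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Irreducibility of multiplicative representations]
{A Short Proof of the Irreducibility Criterion for Multiplicative
Representations of Free Groups}
\author{Claude}
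\date{Autonomous unpublished manuscript}

\subjclass{Primary: 43A65, 43A35. Secondary: 22D10, 22D25}
\keywords{free groups; irreducible unitary representations; boundary
realizations; multiplicative functions}

\begin{abstract}
Let $\pi$ be a multiplicative representation of a free group. Kuhn, Saliani
and Steger proved that $\pi$ is irreducible, and has only one boundary
realization, if the matrix coefficients of its smooth vectors grow fast
enough. We give a short, self-contained proof of this theorem, based on
computing the trace of one quadratic form. We also give a new proof of their
result on the possible rates of growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a free group of finite rank at least two, and let $\Om$ be its
boundary. A \emph{boundary representation} is a representation of the crossed
product $\G\ltimes C(\Om)$. In \cite{KS04} Kuhn and Steger attached to each
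irreducible \emph{matrix system with inner products} a boundary representation
$(\pi,\mcH)$, called \emph{multiplicative}. The space $\mcH$ is the completion
of a space $\mcH^\infty$ of \emph{smooth} vectors. They showed that $\pi$ is
irreducible under the crossed product. It need not remain irreducible under
$\G$ alone, and this question is tied to the boundary realizations of $\pi$.

A \emph{boundary realization} of a unitary representation $(\pi,\mcH)$ of $\G$
is a pair $(\iota,\pi')$ such that
\begin{itemize}
\item $(\pi',\mcH')$ is a boundary representation;
\item $\iota:\mcH\to\mcH'$ is an isometric $\G$-map;
\item no proper closed subspace of $\mcH'$ contains $\iota(\mcH)$ and is
invariant under both $\G$ and $C(\Om)$.
\end{itemize}
Two realizations are identified if a unitary equivalence $J$ of boundary
representations satisfies $J\iota_1=\iota_2$. A multiplicative representation
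always has the realization $(\mathrm{id},\pi)$.

For $v\in\mcH$ and $\eps>0$ put
$\phi^v_\eps(x)=\ip{v}{\pi(x)v}e^{-\eps|x|}$. Haagerup's inequality \cite{H}
gives $\|\phi_\eps^v\|_2^2=O(\eps^{-3})$, the norm being that of $\ell^2(\G)$.
Write $\|\phi_\eps^v\|_2^2\simeq\eps^{-\alpha}$ if
$\eps^\alpha\|\phi_\eps^v\|_2^2$ stays between two positive constants, which
may depend on $v$, as $\eps\to0$. The following two theorems are due to Kuhn,
Saliani and Steger \cite{KSS2}. The second is their irreducibility criterion,
and is the main subject of this paper.

\begin{theoremintro}\label{growth}
For each multiplicative representation $\pi$ there is $\alpha\in\{1,2,3\}$ such
that $\|\phi_\eps^v\|_2^2\simeq\eps^{-\alpha}$ for every nonzero
$v\in\mcH^\infty$.
\end{theoremintro}

\begin{theoremintro}\label{main}
Let $\pi$ be a multiplicative representation. Suppose that every nonzero
$v\in\mcH^\infty$ satisfies $\|\phi_\eps^v\|_2^2\simeq\eps^{-2}$ or
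$\|\phi_\eps^v\|_2^2\simeq\eps^{-3}$. Then
\begin{itemize}
\item $\pi$ has exactly one boundary realization;
\item $\pi$ is an irreducible representation of $\G$.
\end{itemize}
\end{theoremintro}

The proof of Theorem~\ref{main} in \cite{KSS2} follows the method of
\cite{KS01}. A second realization would produce a \emph{good vector}, that is,
a nonzero vector whose coefficients are bounded in $\ell^2$ on spheres. The
difficulty is that the hypothesis concerns only smooth vectors, while a good
vector may lie anywhere in $\mcH$. In \cite{KSS2} this is overcome by
constructing a twin matrix system, studying the spectrum of a transition
matrix, and evaluating Abel limits of sums of matrix coefficients. The
conclusion is then drawn from results of \cite{KS01} and \cite{KS04}.

Our observation is that \emph{the good vectors produced by a $\G$-map are
already smooth}. Let $T$ be a bounded $\G$-map from $\mcH$ to a boundary
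representation, and take its commutators with the cylinder projections of level
one. Their Hilbert--Schmidt norms, computed on the smooth vectors of level $n$,
have a sum of squares that does not depend on $n$. Hence the commutators vanish
on the orthogonal complement of level one (Lemma~\ref{key}), and
Theorem~\ref{main} follows at once. The proof is complete at the end of
Section~\ref{sec:main} and uses nothing from earlier work except the
construction of $\pi$.

Several ingredients have antecedents. Proposition~\ref{good} is a variant of
the construction of good vectors in \cite{KS01}. Lemma~\ref{forms} is a form of
the uniqueness of compatible inner products, and of the irreducibility under
the crossed product, proved in \cite{KS04}. The closest precedent for
Lemma~\ref{key} is the work of Hebisch, Kuhn and Steger \cite{HKS}. They pair
two realizations by a trace, and our summation is akin to the symmetry of their
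transfer operator for that pairing. In their theorems finiteness of the trace
is a hypothesis. It is verified in \cite{KSS3}, in the case $\alpha=1$, for
intertwiners built from the twin system. Here it comes out of the computation,
for every $T$. For a different class of representations, Boyer and Garncarek
\cite{BG} obtain uniqueness of the realization from asymptotic Schur
orthogonality.

Section~\ref{sec:growth}, which is not needed for Theorem~\ref{main}, proves
Theorem~\ref{growth} with the same tools and a classical theorem of Godement.
We do not revisit the algebraic test for $\alpha=2$ given in \cite{KSS2}.

\section{Boundary Representations}

Let $A$ consist of a free basis of $\G$ together with its inverses. The letters
$a,b,c$ denote elements of $A$, and $|x|$ is the length of the reduced word for
$x$. The boundary $\Om$ is the compact space of infinite reduced words. For
$x\ne e$, let $\G(x)$ and $\Om(x)$ be the sets of finite and of infinite
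reduced words that begin with $x$. Let $\Gt(a)$ be the set of finite reduced
words that end in $a$.

\begin{defn}
A \emph{boundary representation} $(\pi,\mcH)$ consists of a unitary
representation of $\G$ and a unital $*$-representation of $C(\Om)$ on $\mcH$,
both written $\pi$, such that
$\pi(x)\pi(F)\pi(x)^{-1}=\pi(F(x^{-1}\,\cdot\,))$ for $x\in\G$ and
$F\in C(\Om)$.
\end{defn}

Put $P_x=\pi(\one_{\Om(x)})$, and write $P'_x$ for the same projection in a
second boundary representation $(\pi',\mcH')$. For each $n\ge1$ the $P_x$ with
$|x|=n$ are mutually orthogonal and have sum $I$. The set $x\Om(a)$ is
$\Om(xa)$ if $xa$ is reduced, and is the complement of $\Om(x)$ otherwise. Thus
\begin{equation}\label{translate}
\pi(x)P_a\pi(x)^{-1}=
\begin{cases}
P_{xa}&\text{if }|xa|>|x|,\\
I-P_x&\text{if }|xa|<|x|.
\end{cases}
\end{equation}
The second case, with $x=y^{-1}$, reads
\begin{equation}\label{flip}
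(I-P_a)\pi(y)=\pi(y)P_{y^{-1}}\qquad\text{for }y\in\G(a).
\end{equation}

\subsection{General Results on $\G$-Maps}

Let $T:\mcH\to\mcH'$ be a bounded $\G$-map between two boundary
representations. Its commutators are the operators
\[
C_x=P'_xT-TP_x\qquad(x\ne e).
\]
By \eqref{translate},
\begin{equation}\label{comm}
\pi'(x)C_a\pi(x)^{-1}=
\begin{cases}
C_{xa}&\text{if }|xa|>|x|,\\
-C_x&\text{if }|xa|<|x|.
\end{cases}
\end{equation}
So if $C_a=0$ for all $a\in A$, then every $C_x$ is zero. In that case $T$
intertwines the actions of $C(\Om)$, since the functions $\one_{\Om(x)}$ span a
dense subspace.

\begin{defn}
A vector $w\in\mcH$ satisfies the \emph{Good Vector Bound} if there is a
constant $K$ such that
\begin{equation}\tag{GVB}\label{GVB}
\sum_{|x|=n}|\ip{f}{\pi(x)w}|^2\le K\|f\|^2
\qquad\text{for all }f\in\mcH,\ n\ge1.
\end{equation}
\end{defn}

Taking $f=w$ and summing a geometric series, we see that \eqref{GVB} implies
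$\|\phi_\eps^w\|_2^2=O(\eps^{-1})$.

\begin{prop}\label{good}
Every vector in the range of $C_a^*$ satisfies \eqref{GVB}.
\end{prop}

\begin{proof}
Let $w=C_a^*h$ and $|x|=n\ge1$. Let $y$ be the longer of $x$ and $xa$, so that
$\Om(y)\subseteq\Om(x)$. By \eqref{comm},
\begin{align*}
|\ip{f}{\pi(x)w}|=|\ip{C_a\pi(x)^{-1}f}{h}|
&\le\|h\|\,\|C_yf\|\\
&\le\|h\|\bigl(\|P'_xTf\|+\|T\|\,\|P_xf\|\bigr).
\end{align*}
Squaring and summing over $|x|=n$ gives \eqref{GVB} with
$K=4\|T\|^2\|h\|^2$.
\end{proof}

\section{Multiplicative Representations and Invariant Forms}

We recall the construction of \cite{KS04}.

\begin{defn}
A \emph{matrix system with inner products} $(V_a,H_{ba},B_a)$ consists of
finite dimensional complex vector spaces $V_a$, inner products $B_a$ on them,
and linear maps $H_{ba}:V_a\to V_b$, with $H_{ba}=0$ when $ba=e$, such that
\[
B_a(v,v)=\sum_{b\in A}B_b(H_{ba}v,H_{ba}v)\qquad(v\in V_a).
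\]
An \emph{invariant subsystem} is a family of subspaces $W_a\subseteq V_a$ with
$H_{ba}W_a\subseteq W_b$ for all $a,b$. The system is \emph{irreducible} if it
is nonzero and its only invariant subsystems are $(0)$ and $(V_a)$.
\end{defn}

As in \cite{KSS2}, the system is always assumed irreducible.

\begin{defn}
A function $f:\G\to\coprod_aV_a$ is \emph{multiplicative} if, for all $a$ and
all sufficiently long $y\in\Gt(a)$,
\[
f(y)\in V_a\qquad\text{and}\qquad f(yb)=H_{ba}f(y)\quad(b\ne a^{-1}).
\]
Let $\mcH^\infty$ be the space of these functions, two of them being identified
when they agree off a finite set. Give it the inner product
\[
\ip fg=\sum_{a\in A}\ \sum_{y\in\Gt(a),\,|y|=n}B_a(f(y),g(y))
\qquad(n\text{ large}),
\]
and let $\mcH$ be its completion. The \emph{multiplicative representation} is
the boundary representation on $\mcH$ given by
\[
(\pi(x)f)(y)=f(x^{-1}y),\qquad P_xf=\one_{\G(x)}f .
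\]
\end{defn}

For $y\in\Gt(a)$ and $v\in V_a$, let $\mu[y,v]$ be the function that vanishes
off $\G(y)$, equals $v$ at $y$, and obeys the multiplicative rule throughout
$\G(y)$. Put
\[
\mcV_y=\{\mu[y,v]:v\in V_a\}\subseteq P_y\mcH,
\qquad
\mcH_n=\bigoplus_{|y|=n}\mcV_y\quad(n\ge1).
\]
The spaces $\mcH_n$ are finite dimensional and increase with $n$. Their union
is $\mcH^\infty$. Directly from the definitions,
\begin{gather}
\pi(x)\mcV_y=\mcV_{xy}\qquad\text{if }|xy|=|x|+|y|,\label{shift}\\
\pi(a)^{-1}\mu[a,v]=\sum_{b\in A}\mu[b,H_{ba}v].\label{refine}
\end{gather}
For each $b$ fix an orthonormal basis $\mcB_b$ of $\pi(b)^{-1}\mcV_b$. If
$y\in\Gt(b)$, then \eqref{shift} shows that $\pi(y)\mcB_b$ is an orthonormal
basis of $\mcV_y$. Hence $\mcH_n$ has the orthonormal basis
\begin{equation}\label{basis}
\{\pi(y)w:\ b\in A,\ w\in\mcB_b,\ y\in\Gt(b),\ |y|=n\}.
\end{equation}

Irreducibility of the system is used only in the next lemma.

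\begin{lem}\label{forms}
Let $L$ be a $\G$-invariant Hermitian form on $\mcH^\infty$ such that
$L(P_af,P_bg)=0$ whenever $a\ne b$. Then $L$ is a multiple of the inner
product.
\end{lem}

\begin{proof}
Put $L_a(v)=L(\mu[a,v],\mu[a,v])$ for $v\in V_a$. After subtracting from $L$ a
suitable multiple of the inner product, we may assume that every $L_a$ is
positive semidefinite and that at least one has a nonzero null vector. We show
that $L=0$.

By \eqref{refine} and the hypotheses, $L_a(v)=\sum_bL_b(H_{ba}v)$. The null
spaces of the $L_a$ therefore form a nonzero invariant subsystem, so every
$L_a$ is zero. By \eqref{shift}, $L$ vanishes on each $\mcV_y\times\mcV_y$. It
also vanishes on $\mcV_y\times\mcV_z$ when $y\ne z$ and $|y|=|z|$, because
cancelling the common prefix of $y$ and $z$ by a translation leaves words with
different first letters. Thus $L$ vanishes on every $\mcH_n$.
\end{proof}

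\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{lem}\label{key}
Let $(\pi,\mcH)$ be multiplicative, let $(\pi',\mcH')$ be any boundary
representation, and let $T:\mcH\to\mcH'$ be a bounded $\G$-map. Then the range
of each $C_a^*$ is contained in $\mcH_1$.
\end{lem}

\begin{proof}
Let $\tau_n$ be the trace on $\mcH_n$ of the positive quadratic form
\[
q(f)=\sum_{a\in A}\|C_af\|^2,
\]
that is, the sum of its values on any orthonormal basis of $\mcH_n$. We compute
$\tau_n$ in the basis \eqref{basis}.

If $f\in P_c\mcH$, then $C_af=P'_aTf$ for $a\ne c$ and $C_cf=-(I-P'_c)Tf$.
Hence $q(f)=2\|(I-P'_c)Tf\|^2$. Apply this to a basis vector $f=\pi(y)w$, with
$c$ the first letter of $y$. By \eqref{flip} for $\pi'$,
\[
q(\pi(y)w)=2\|(I-P'_c)\pi'(y)Tw\|^2=2\|P'_{y^{-1}}Tw\|^2 .
\]
As $y$ runs over the words of length $n$ that end in $b$, the sets
$\Om(y^{-1})$ partition $\Om(b^{-1})$. Therefore
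\[
\tau_n=2\sum_{b\in A}\sum_{w\in\mcB_b}\|P'_{b^{-1}}Tw\|^2,
\]
which does not depend on $n$.

The trace of $q$ on $\mcH_n\ominus\mcH_1$ is thus $\tau_n-\tau_1=0$, so each
$C_a$ vanishes on $\mcH_n\ominus\mcH_1$. The union of these spaces is dense in
$\mcH_1^\perp$. Hence $C_a$ vanishes on $\mcH_1^\perp$, which is the assertion.
\end{proof}

\begin{restatetwo}
Let $\pi$ be the multiplicative representation of an irreducible system
$(V_a,H_{ba},B_a)$. Suppose that every nonzero $v\in\mcH^\infty$ satisfies
$\|\phi_\eps^v\|_2^2\simeq\eps^{-2}$ or $\|\phi_\eps^v\|_2^2\simeq\eps^{-3}$.
Then $\pi$ has exactly one boundary realization, and $\pi$ is an irreducible
representation of $\G$.
\end{restatetwo}

\begin{proof}
Let $T$ be a bounded $\G$-map from $\mcH$ to a boundary representation, and let
$w$ be in the range of $C_a^*$. By Lemma~\ref{key}, $w$ is smooth. By
Proposition~\ref{good}, $\|\phi_\eps^w\|_2^2=O(\eps^{-1})$. The hypothesis
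forces $w=0$. So all the $C_a$ vanish, and \emph{$T$ intertwines the actions of
$C(\Om)$}.

Take first $T=\iota$, where $(\iota,\pi')$ is a boundary realization. The
closed subspace $\iota(\mcH)$ is invariant under $\G$ and $C(\Om)$, so it
equals $\mcH'$. Thus $\iota$ is itself an equivalence from $(\mathrm{id},\pi)$
to $(\iota,\pi')$.

Next take $\pi'=\pi$, and let $T$ be the orthogonal projection onto a closed
$\G$-invariant subspace. Since $T$ commutes with the $P_a$, Lemma~\ref{forms}
applies to $L(f,g)=\ip{Tf}{g}$. Hence $T$ is a scalar, and $\pi$ is irreducible
under $\G$.
\end{proof}

\begin{rem}
The growth hypothesis was used only to know that no nonzero vector of the
finite dimensional space $\mcH_1$ satisfies \eqref{GVB}.
\end{rem}

\section{Growth of Matrix Coefficients}\label{sec:growth}

Let $\pi$ be any multiplicative representation. For $f,g\in\mcH$ and $0<t<1$
put
\[
s_n(f,g)=\sum_{|x|=n}|\ip{f}{\pi(x)g}|^2,\qquad
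\Phi_t(f,g)=\sum_{n\ge0}s_n(f,g)\,t^n .
\]
Both quantities are symmetric in $f$ and $g$, and
$\|\phi_\eps^v\|_2^2=\Phi_t(v,v)$ for $t=e^{-2\eps}$. We use \eqref{flip} in
the form
\begin{equation}\label{split}
\pi(x)=P_c\pi(x)+\pi(x)P_{x^{-1}}\qquad\text{for }x\in\G(c).
\end{equation}

\subsection{Bounds and Rationality}

The second estimate below is Haagerup's inequality \cite{H}.

\begin{lem}\label{upper}
For $f,g\in\mcH$, $a\in A$ and $n\ge0$,
\begin{gather}
\sum_{|x|=n,\ x\notin\G(a)}|\ip{P_af}{\pi(x)g}|^2\le\|f\|^2\|g\|^2,
\label{off}\\
s_n(f,g)\le(n+1)^2\|f\|^2\|g\|^2.\label{haag}
\end{gather}
\end{lem}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. For $x\notin\G(a)$, \eqref{split}
gives $|\ip{P_af}{\pi(x)g}|\le\|f\|\,\|P_{x^{-1}}g\|$, and \eqref{off} follows.
For a reduced word $x=cy$ it gives
\[
|\ip{f}{\pi(x)g}|\le|\ip{\pi(c)^{-1}P_cf}{\pi(y)g}|+\|f\|\,\|P_{x^{-1}}g\|.
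\]
By Minkowski's inequality and induction on $n$,
\[
s_n(f,g)^{1/2}\le n\Bigl(\sum_{c}\|P_cf\|^2\Bigr)^{1/2}\|g\|+\|f\|\,\|g\|
=(n+1)\|f\|\,\|g\|.\qedhere
\]
\end{proof}

\begin{lem}\label{lower}
If $v\ne0$, then $\sum_ns_n(v,v)=\infty$.
\end{lem}

\begin{proof}
By Godement's theorem \cite[Theorem 13.8.6]{D}, a square summable positive
definite function on $\G$ is the diagonal coefficient of a vector in the
regular representation. If the sum were finite, the closed span of $\pi(\G)v$
would therefore embed in $\ell^2(\G)$. Extending by zero, we would get a
nonzero bounded $\G$-map $T:\mcH\to\ell^2(\G)$.

Put $g=T^*\delta_e$. Then $(Tf)(x)=\ip{f}{\pi(x)g}$, so $g\ne0$ and
$s_n(f,g)\to0$ for every $f$. By \eqref{basis}, the projection of $g$ on
$\mcH_n$ has squared norm at most $\sum_b\sum_{w\in\mcB_b}s_n(g,w)$, which
tends to $0$. But these projections converge to $g$, a contradiction.
\end{proof}

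The recursion in the next proof replaces the transition matrix of \cite{KSS2}.
It expresses a matrix version of the multiplicativity along reduced words
studied in \cite{DF}.

\begin{lem}\label{rational}
If $f,g\in\mcH^\infty$, then $\Phi_t(f,g)$ is a rational function of $t$.
\end{lem}

\begin{proof}
Choose $N$ with $f,g\in\mcH_N$. The orthogonal projection $E$ onto $\mcH_N$
commutes with each $P_c$. Let $u\in\mcH_N$ and $x\in\G(c)$. Since
$u\in\mcH_{N+|x|}$, \eqref{shift} shows that $\pi(x)P_{x^{-1}}u\in\mcH_N$.
Hence, by \eqref{split},
\[
(I-E)\pi(x)u\in P_c\mcH .
\]
In particular, if $y\in\G(c)$ and $c\ne a^{-1}$, then $(I-E)\pi(a)^{-1}u$ is
orthogonal to $(I-E)\pi(y)g$. This means that
\[
\ip{u}{\pi(ay)g}=\ip{E\pi(a)^{-1}u}{\pi(y)g}.
\]
So the quadratic forms
$r_{n,a}(u)=\sum_{x\in\G(a),\,|x|=n}|\ip{u}{\pi(x)g}|^2$ on $\mcH_N$ satisfy
\[
r_{n+1,a}(u)=\sum_{c\ne a^{-1}}r_{n,c}\bigl(E\pi(a)^{-1}u\bigr)\qquad(n\ge1).
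\]
This is a linear recursion, with constant coefficients, in a finite dimensional
space. Therefore $s_n(f,g)=\sum_ar_{n,a}(f)$ has a rational generating
function.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}

\begin{restateone}
For each multiplicative representation $\pi$ there is $\alpha\in\{1,2,3\}$ such
that $\|\phi_\eps^v\|_2^2\simeq\eps^{-\alpha}$ for every nonzero
$v\in\mcH^\infty$.
\end{restateone}

\begin{proof}
Let $\alpha$ be the largest order of a pole at $t=1$ among the rational
functions $\Phi_t(f,g)$, with $f,g\in\mcH^\infty$. By \eqref{haag},
$\alpha\le3$. By Lemma~\ref{lower}, $\Phi_t(v,v)$ has a pole at $1$ for every
nonzero smooth $v$. Thus $\alpha\ge1$, and if $\alpha=1$ we are done.

Suppose $\alpha\ge2$, and fix $g\in\mcH^\infty$. By polarization, the limit
\[
L_g(f,h)=\lim_{t\to1^-}(1-t)^\alpha\sum_{x\in\G}
\ip{f}{\pi(x)g}\overline{\ip{h}{\pi(x)g}}\,t^{|x|}
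\]
exists and defines a Hermitian form on $\mcH^\infty$. This form is
$\G$-invariant, because
\[
t^{|y|}\Phi_t(f,g)\le\Phi_t(\pi(y)f,g)\le t^{-|y|}\Phi_t(f,g).
\]
Let $a\ne b$, and split the sum defining $L_g(P_af,P_bh)$ into the terms with
$x\notin\G(a)$ and the remaining terms, for which $x\notin\G(b)$. By
\eqref{off} and the Cauchy--Schwarz inequality, both parts are
$O((1-t)^{-(1+\alpha)/2})$. Since $\alpha>1$, we get $L_g(P_af,P_bh)=0$.

Lemma~\ref{forms} now gives $L_g(f,f)=\kappa(g)\|f\|^2$ for some number
$\kappa(g)$. As $\Phi_t$ is symmetric, there is a constant $\kappa$ with
\[
\lim_{t\to1^-}(1-t)^\alpha\Phi_t(f,g)=\kappa\,\|f\|^2\|g\|^2
\qquad(f,g\in\mcH^\infty),
\]
and $\kappa>0$ by the choice of $\alpha$. Take $f=g=v$ and $t=e^{-2\eps}$.
\end{proof}

\end{document}
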